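\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}

\begin{document}

\title[Random-Cluster Spectral Gap]
{The Spectral Gap \\
of the Random-Cluster Dynamics \\
With Nonplanar Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $q>2$ we construct boundary conditions under which the
heat-bath dynamics of the random-cluster model in an $n\times n$ box has a
spectral gap exponentially small in $n$. The edge parameter $p$ may be any
fixed number below, at, or slightly above the critical point. This proves a
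conjecture of Blanca, Gheissari and Vigoda, who obtained stretched-exponential
bounds for $p$ tending to $0$ as a power of $n$ and predicted slow mixing for
small fixed $p$. In dimensions $d\ge3$ our boundary conditions are induced by
actual configurations outside the box, and the gap is at most
$Ce^{-cn^{d-1}}$ at every subcritical $p$. The order of the exponent is
optimal in all dimensions.
\end{abstract}
\maketitle

\section{Introduction and Main Theorem} \label{S:intro}
Fix $d\ge2$, $p\in(0,1)$ and $q\ge1$. Let $\Lambda_n=\{0,\dots,n\}^d$, let
$E_n$ be its set of nearest-neighbor edges, and let $\partial\Lambda_n$ consist
of the sites of $\Lambda_n$ having a neighbor in $\Z^d\setminus\Lambda_n$. A
\emph{boundary condition} is a partition $\xi$ of $\partial\Lambda_n$; sites in
the same block are \emph{wired} together. The partition into singletons is the
\emph{free} boundary condition, written $\xi=0$. We identify a configuration
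$\omega\in\{0,1\}^{E_n}$ with its set of open edges, and write
$\kappa^\xi(\omega)$ for the number of components of $(\Lambda_n,\omega)$ after
each block of $\xi$ is contracted to a point. The random-cluster measure is
\[
  \pi^\xi(\omega)=\frac{1}{Z^\xi}\,
  p^{|\omega|}(1-p)^{|E_n|-|\omega|}q^{\kappa^\xi(\omega)}.
\]
We call $\xi$ \emph{realizable} if its blocks are the connectivity classes
of some configuration on the edges of $\Z^d$ not in $E_n$. For $d=2$ the blocks
of a realizable boundary condition cannot cross. The critical point on $\Z^d$
is denoted $p_c=p_c(q,d)$.

In the heat-bath dynamics each edge is resampled at rate one from its
conditional law given the other edges. Let $\omega^e$ be $\omega$ with the
state of $e$ reversed. The rate of the move $\omega\to\omega^e$ and the
Dirichlet form are
\[
  c(e,\omega)=\frac{\pi^\xi(\omega^e)}{\pi^\xi(\omega)+\pi^\xi(\omega^e)},
  \qquad
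  \mD(f)=\frac12\sum_{e,\omega}\pi^\xi(\omega)c(e,\omega)
    \bigl(f(\omega^e)-f(\omega)\bigr)^2 ,
\]
and the spectral gap is
\[
  \Delta(n,\xi)=\inf_{f\text{ nonconstant}}\frac{\mD(f)}{\var_{\pi^\xi}(f)}.
\]
The choice $f(\omega)=\omega_e$ shows that $\Delta(n,\xi)\le1$. The indicator
of a nontrivial event $\mA$ gives
\begin{equation} \label{E:indicator}
  \Delta(n,\xi)\le
  \frac{\sum_{e\in E_n}\pi^\xi(\omega\notin\mA,\ \omega^e\in\mA)}
  {\pi^\xi(\mA)\,\pi^\xi(\mA^c)}.
\end{equation}
Let $t_{mix}$ be the mixing time of the discrete-time chain which resamples
one uniformly chosen edge per step. For fixed $p,q,d$ it lies between constant
multiples of $n^d/\Delta$ and $n^{2d}/\Delta$; see \cite[Chapter 12]{LP}.

For $d=2$ and $p\ne p_c$, Blanca and Sinclair \cite{BS17} proved that
$t_{mix}=O(n^2\log n)$ under free and wired boundary conditions. Blanca,
Gheissari and Vigoda \cite{BGV} showed that $t_{mix}$ remains polynomial in $n$
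for all realizable $\xi$. They also showed that realizability matters, at least
when $p$ vanishes with $n$: for $q>2$, $0<\alpha\le\frac12$ and
$p=\lambda n^{-\alpha}$ there is a boundary condition with
\begin{equation} \label{E:BGV}
  t_{mix}\ge\exp(cn^\alpha).
\end{equation}
In the discussion following this result they conjectured that slow mixing also
occurs at small values of $p$ which do not depend on $n$. We prove the
conjecture, with the exponent $n$ in place of $n^\alpha$, on an interval of $p$
which extends past the critical point.

Let $F_k=\{0,\dots,k\}^{d-1}\times\{0\}$. We say $\xi$ is \emph{supported on}
$F_k$ if every site outside $F_k$ is a singleton of $\xi$.

\begin{theorem} \label{T:main}
  Let $q>2$ be real.

  (i) Let $d=2$. There is a $p_1=p_1(q)>p_c$ such that for each $p\in(0,p_1)$
  there are $C,c>0$ as follows. For all $1\le k\le n$ there is a boundary
  condition $\xi$ supported on $F_k$, with blocks of size at most $C$, such that
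  \[
    \Delta(n,\xi)\le Ce^{-ck}.
  \]

  (ii) Let $d\ge3$ and $0<p<p_c$. There are $C,c>0$ such that for all
  $1\le k\le n$ there is a realizable boundary condition $\xi$ supported on
  $F_k$, with blocks of size at most $C$, such that
  \[
    \Delta(n,\xi)\le Ce^{-ck^{d-1}}.
  \]
\end{theorem}

The following bounds in the other direction are standard in nature. We include
the short proofs in Section \ref{S:lower}.

\begin{proposition} \label{P:lower}
  Let $d\ge2$, $p\in(0,1)$ and $q\ge1$. For some $C=C(d,p,q)$ we have
  $\Delta(n,\xi)\ge\exp(-Cn^{d-1})$ for all $n\ge1$ and all $\xi$. If $\xi$ is
  supported on $F_k$, then $\Delta(n,\xi)\ge q^{-|F_k|}\Delta(n,0)$.
\end{proposition}

Thus, in the range of Theorem \ref{T:main}, the largest mixing time over all
boundary conditions is $\exp(\Theta(n^{d-1}))$. Part (ii) shows that the
polynomial bound of \cite{BGV} for realizable boundary conditions fails in
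every dimension $d\ge3$, however small $p$ is. For integer $q$, the comparison
theorems of Ullrich \cite{Ul} (see also \cite{BGV}) carry the bounds with $k=n$
over to the Swendsen--Wang dynamics. The hypothesis $q>2$ cannot be relaxed to
$q\ge2$, because for $q=2$ the mixing time is polynomial on every graph
\cite{GuJ}.

A boundary condition can be nearly free and still be slow. Taking $k$ close to
$\alpha\log n$ in part (i) gives $t_{mix}\ge c'n^{2+c\alpha}$. By contrast, for
$p<p_c$, a realizable boundary condition whose blocks each span at most
$\alpha\log n$ boundary sites has $t_{mix}\le n^2(\log n)^{O(1)}$ \cite{BGV}.

At $p=p_c$, exponentially slow boundary conditions in the plane were already
known for large $q$ \cite{GL}. They rely on phase coexistence in the bulk.
Theorem \ref{T:main}(i) also covers $2<q\le4$, where the transition is
continuous. We do not determine the largest possible $p_1$, and we do not treat
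$p\ge p_c$ when $d\ge3$.

As in \cite{BGV}, we use the wirings to draw an auxiliary graph on the boundary
of the box. The graph used there is complete, and the bound \eqref{E:BGV} comes
from the slow mixing of the mean-field model \cite{GoJ,BS15,GLP}; the authors
suggest that a graph of bounded degree should be used for fixed $p$. The
difficulty is that for fixed $p$ a positive fraction of the edges of such a
graph communicate through the bulk, which alters probabilities by exponentially
large factors. We therefore use a bottleneck whose depth is fixed before that
fraction is made small. It is defined by the number of independent open cycles
in a subdivided expander, and it is estimated using only stochastic comparisons
with Bernoulli percolation. Bottlenecks on random regular graphs were previously
found by other methods, for large $q$ in \cite{HJP} and for integer $q$ in
\cite{CGG}. The only input we need about the lattice is that a site on a free
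wall is unlikely to be connected to a distant wired boundary.

\section{Preliminaries} \label{S:prelims}
Constants may depend on $d$, $p$ and $q$, but not on $n$ or $k$. The notation
$x\lra y$ refers to a path of open edges which makes no use of wirings.

We use the following properties of random-cluster measures with $q\ge1$ on
finite graphs; see \cite[Chapters 3, 4 and 6]{Gr}. They satisfy the FKG
inequality. Given the edges outside a subgraph, the law on the subgraph is the
random-cluster measure with the induced wirings. The measure increases
stochastically when wirings are added, or when the graph is enlarged.
Conditionally on all other edges, an edge is open with probability either $p$
or
\[
  \hat p=\frac{p}{p+q(1-p)}\le p.
\]
In the plane $p_c$ is the self-dual point \cite{BD}. At that point the free
infinite-volume measure $\phi^0$ has no infinite open cluster
\cite[Theorem 6.17]{Gr}, so by duality the wired measure $\phi^1$ has no
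infinite dual cluster. We also need a theorem of Glazman and Manolescu.

\begin{lemma} \label{L:GM}
  (\cite{GM}) Let $d=2$ and $q\ge1$. Every weak limit of random-cluster
  measures with parameters $(p,q)$, on boxes increasing to $\Z^2$ with
  realizable boundary conditions, is a convex combination of $\phi^0$ and
  $\phi^1$.
\end{lemma}

For $L\ge2$ define the half-box and its outer boundary by
\[
  B_L=\{-L,\dots,L\}^{d-1}\times\{0,\dots,L\},\qquad
  \partial^+B_L=\{x\in B_L:\|x\|_\infty=L\}.
\]
Let $\phi^0_L$ be the free random-cluster measure on $B_L$, and let $\phi^1_L$
be the measure in which $\partial^+B_L$ is wired and all other sites are free.
With $e_1$ the first coordinate vector, put
\[
  r_L(p)=\phi^0_L(0\lra e_1),\qquad
  \theta_L(p)=\phi^1_L\bigl(\{0,e_1\}\lra\partial^+B_L\bigr).
\]
Both are continuous in $p$. The sequence $r_L(p)$ is nondecreasing and lies
between $\hat p$ and $1-(1-p)^{2d}$. It therefore has a limit $r(p)\in(0,1)$.

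\begin{lemma} \label{L:pair}
  $\phi^1_L(0\lra e_1)\le r_L(p)+\theta_L(p)$.
\end{lemma}
\begin{proof}
Condition on the set of sites connected to $\partial^+B_L$, and suppose it
contains neither $0$ nor $e_1$. On the subgraph induced by the remaining sites
the conditional law is the free measure, which is dominated by $\phi^0_L$. Any
open path from $0$ to $e_1$ lies in this subgraph, so such a path has
conditional probability at most $r_L(p)$.
\end{proof}

The critical case of the next lemma is a consequence of the work in \cite{GM}.
We give the derivation from Lemma \ref{L:GM}.

\begin{lemma} \label{L:wall}
  Let $q\ge1$. If $d\ge2$ and $p<p_c$, or if $d=2$ and $p=p_c$, then
  $\theta_L(p)\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
Let $\theta'_L=\phi^1_L(0\lra\partial^+B_L)$. This decreases to a limit
$\theta$. The FKG inequality, applied with the event that the edge
$\{0,e_1\}$ is open, gives $\hat p\,\theta_L(p)\le\theta'_L$. So it suffices to
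show $\theta=0$.

Let $Q_L=\{-L,\dots,L\}^d$. The measure $\phi^1_L$ is obtained from the wired
measure on $Q_L$ by conditioning the edges not in $B_L$ to be closed. Hence
$\theta'_L$ is at most the wired probability of $0\lra\partial Q_L$, which
tends to $0$ when $p<p_c$.

Now let $d=2$ and $p=p_c$. Let $\psi_L$ be the measure on $Q_L$ in which
$\partial^+B_L$ is wired and all other sites are free. Call the edges of $B_L$
\emph{upper} and the other edges of $Q_L$ \emph{lower}. The marginal of
$\psi_L$ on the upper edges dominates $\phi^1_L$. So with probability at least
$\theta$ an open path of upper edges joins $0$ to $\partial^+B_L$.

Given the upper edges, the law of the lower edges is dominated by the measure
in which the whole row $\{x_2=0\}$ is wired and the other sites are free. Let
$I$ be the set of centers of the unit squares of $Q_L$ below this row, and let
$z=(\frac12,-\frac12)$. By self-duality, the dual of the last measure is
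obtained as follows: take the copy of $\phi^1_{L+1}$ which is reflected
vertically and centered at $z$, and condition every edge with no endpoint in
$I$ to be open. By the FKG inequality, $z$ is then joined to the complement of
$I$ with probability at least $\theta'_{L+1}\ge\theta$.

Thus with $\psi_L$-probability at least $\theta^2$ there are an open path from
$0$ and a dual-open path from $z$, each reaching $\ell^\infty$-distance $L$
from its starting point. For fixed $R$, the existence of two such paths
reaching distance $R$ is a local event. Letting $L\to\infty$ along a
subsequence and then $R\to\infty$, we obtain a weak limit of the $\psi_L$ under
which an infinite open cluster and an infinite dual cluster coexist with
probability at least $\theta^2$. Coexistence has probability zero under both
$\phi^0$ and $\phi^1$, so $\theta=0$ by Lemma \ref{L:GM}.
\end{proof}

We turn to the auxiliary graph. Let $H$ be a graph with $m$ vertices. For a set
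$X$ of its edges let $\kappa_H(X)$ be the number of components of the spanning
subgraph with edge set $X$, and let
\[
  \chi_H(X)=|X|-m+\kappa_H(X).
\]
This is the dimension of the cycle space of $X$. Adding one edge to $X$
increases $\chi_H$ by $0$ or $1$. For a vertex set $S$, let $e(S)$ be the
number of edges of $H$ with both endpoints in $S$. We write $P_\rho$ and
$E_\rho$ for probability and expectation when $X$ is Bernoulli bond percolation
on $H$ with density $\rho$.

\begin{lemma} \label{L:expander}
  (\cite{Bo}, \cite[Theorem 4.16]{HLW}) For $D\ge3$ and $\eta>0$ there is an
  $s_0>0$ as follows. For every $g$ and all sufficiently large even $m$, there
  is a simple $D$-regular graph on $m$ vertices with girth at least $g$ in which
  $e(S)\le(1+\eta)|S|$ whenever $|S|\le s_0m$.
\end{lemma}

Indeed, a uniformly random $D$-regular graph has girth at least $g$ with
probability bounded away from zero \cite{Bo}. With probability tending to one,
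at least $(D-2-2\eta)|S|$ edges leave each set $S$ with $|S|\le s_0m$
\cite{HLW}, and this is the stated bound on $e(S)$.

On such graphs, subcritical percolation pays an arbitrarily high price per
cycle for a small positive density of cycles.

\begin{lemma} \label{L:cycles}
  Let $D\ge3$, $0<\rho<1/D$ and $A>0$. For every sufficiently small $\delta>0$
  and all even $m\ge m_0(D,\rho,A,\delta)$, there is a simple $D$-regular graph
  $H$ on $m$ vertices with
  \[
    P_\rho(\chi_H\ge\delta m)\le e^{-A\delta m}.
  \]
\end{lemma}
\begin{proof}
Let $T$ be the total progeny of a branching process with Binomial$(D,\rho)$
offspring. Since $D\rho<1$, there is a $\gamma>0$ for which
$K_0=Ee^{\gamma T}$ is finite. Put $\eta=\gamma/(8A)$ and $s=\delta/(2\eta)$,
and suppose $\delta$ is so small that $s\le s_0(D,\eta)$. Choose $g\ge1/\eta$
with $K_0e^{-\gamma g/2}\le\gamma s/4$, and take $H$ from Lemma
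\ref{L:expander}.

Let $U$ be the union of the open components which contain a cycle, and let $j$
be the number of these components. Each has at least $g$ vertices, so
$j\le|U|/g\le\eta|U|$. If $|U|<sm$, then
\[
  \chi_H\le e(U)-|U|+j\le2\eta|U|<\delta m.
\]
So if $\chi_H\ge\delta m$, there are $j\ge1$ vertices whose clusters together
contain at least $\max(sm,jg)\ge(sm+jg)/2$ vertices. For $j$ fixed vertices,
the size of the union of their clusters is stochastically dominated by a sum of
$j$ independent copies of $T$. Therefore
\begin{align*}
  P_\rho(\chi_H\ge\delta m)
  &\le\sum_{j\ge1}\binom mjK_0^j\,e^{-\gamma(sm+jg)/2}\\
  &\le e^{-\gamma sm/2}\bigl(1+K_0e^{-\gamma g/2}\bigr)^m
  \le e^{-\gamma sm/4}=e^{-A\delta m}. \qedhere
\end{align*}
\end{proof}

The next lemma shows that $q^{\chi_H}$ can nevertheless have exponentially
large mean in the subcritical regime. It is the only place where $q>2$ is used.
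The inequality \eqref{E:ranktwo} is the rank-two lower bound of Bencs,
Borb\'enyi and Csikv\'ari \cite{BBC}, and the calculation after it is the one
that locates the first-order transition on the complete graph \cite{BGJ}.

\begin{lemma} \label{L:moment}
  Let $q>2$. There is a $\rho_0>0$ such that for each $\rho\in(0,\rho_0)$ there
  are an integer $D\ge3$, a constant $a>0$ and numbers
  $0<\rho_-<\rho<\rho_+<1/D$ with
  \[
    E_{\rho_-}\bigl(q^{\chi_H}\bigr)\ge e^{am}
  \]
  for every simple $D$-regular graph $H$, where $m$ is its number of vertices.
\end{lemma}
\begin{proof}
Let $H$ be simple and $D$-regular, let $\rho\in(0,1)$, and put
$w=q\rho/(1-\rho)$. Then
\[
  E_\rho\bigl(q^{\chi_H}\bigr)=\Bigl(1+\frac wq\Bigr)^{-Dm/2}q^{-m}Z_H,
  \qquad Z_H=\sum_Xw^{|X|}q^{\kappa_H(X)}.
\]
Expand $q^{\kappa_H(X)}=(1+(q-1))^{\kappa_H(X)}$, and let $S$ be the union of
the components which receive the factor $1$. A subgraph with vertex set $S^c$
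and edge set $X'$ has at least $|S^c|-|X'|$ components. As $q-1\ge1$, summing
over the edges inside $S$ and inside $S^c$ gives
\begin{equation} \label{E:ranktwo}
  Z_H\ge\sum_S(1+w)^{e(S)}\,(q-1)^{|S^c|}
    \Bigl(1+\frac w{q-1}\Bigr)^{e(S^c)}.
\end{equation}
Apply Jensen's inequality to \eqref{E:ranktwo}, using the random set $S$ which
contains each vertex independently with probability $(q-1)/q$. Its entropy per
vertex is $\log q-\frac{q-1}q\log(q-1)$. We obtain
$E_\rho(q^{\chi_H})\ge e^{a(\rho,D)m}$, where
\begin{align*}
  a(\rho,D)=&-\frac{q-2}q\log(q-1)\\
  &+\frac D2\left[\frac{(q-1)^2}{q^2}\log(1+w)
    +\frac1{q^2}\log\Bigl(1+\frac w{q-1}\Bigr)
    -\log\Bigl(1+\frac wq\Bigr)\right].
\end{align*}
Fix $t\in(0,1)$ and let $\rho\to0$ with $D=\lfloor t/\rho\rfloor$. Then
$Dw\to qt$. Since $(q-1)^3+1-q(q-1)=q(q-2)^2$,
\begin{equation} \label{E:limit}
  a(\rho,D)\to\frac{q-2}q\left[t\,\frac{q(q-2)}{2(q-1)}-\log(q-1)\right].
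\end{equation}
For $q>2$ we have
\[
  \frac{q(q-2)}{2(q-1)}=\sinh\bigl(\log(q-1)\bigr)>\log(q-1),
\]
so we can fix $t<1$ for which the limit in \eqref{E:limit} is positive. For all
small $\rho$ we then have $D\ge3$, $D\rho<1$ and $a(\rho,D)>0$. With $D$ held
fixed, the last two inequalities persist when $\rho$ is changed slightly. This
gives $\rho_\pm$, and we take $a=a(\rho_-,D)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}$(i)$} \label{S:proof1}
The construction is the same in all dimensions, so we prove the following.

\begin{proposition} \label{P:main}
  Let $d\ge2$ and $q>2$, and let $p_0\in(0,1)$ satisfy $\theta_L(p_0)\to0$.
  There are $C,c>0$ and a neighborhood $J$ of $p_0$ as follows. For all $p\in J$
  and $1\le k\le n$ there is a boundary condition $\xi$ supported on $F_k$, with
  blocks of size at most $C$, such that $\Delta(n,\xi)\le Ce^{-ck^{d-1}}$.
\end{proposition}

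For $d=2$, Lemma \ref{L:wall} allows any $p_0\le p_c$, and the neighborhood of
$p_0=p_c$ supplies $p_1$. So Theorem \ref{T:main}(i) follows from the
proposition, which we now prove.

\emph{Choice of constants.} Since $r(p_0)\in(0,1)$, there is an integer
$\ell\ge1$ with $\rho=r(p_0)^\ell<\rho_0$. Take $D$, $a$ and $\rho_\pm$ from
Lemma \ref{L:moment}, and put $r_\pm=\rho_\pm^{1/\ell}$, so that
$r_-<r(p_0)<r_+$. Apply Lemma \ref{L:cycles} to $\rho_+$ with $A=6\log q$, and
with $\delta$ so small that
\[
  b=\delta\log q\le\frac a3.
\]
For each large even $m$ this gives a $D$-regular graph $H$ on $m$ vertices with
\begin{equation} \label{E:H}
  E_{\rho_-}\bigl(q^{\chi_H}\bigr)\ge e^{3bm},\qquad
  P_{\rho_+}(\chi_H\ge\delta m)\le e^{-6bm}.
\end{equation}
Next let $\epsilon=4b/(q^4\ell D)$. By hypothesis we can fix $L\ge2$ so that, at
$p=p_0$,
\begin{equation} \label{E:L}
  r_-<r_L(p),\qquad r_L(p)+\theta_L(p)<r_+,\qquad \theta_L(p)<\epsilon.
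\end{equation}
By continuity \eqref{E:L} holds for all $p$ in a neighborhood $J$ of $p_0$. Fix
such a $p$. Note that $b$ was chosen before $L$, and that none of these
constants depends on $m$, $k$ or $n$.

We may assume $k$ exceeds any given constant, since for bounded $k$ we can take
$\xi=0$ and use $\Delta\le1$. Let $m$ be the largest even integer for which
\[
  M=\frac{\ell Dm}2\le\left\lfloor\frac{k+1}{2L+1}\right\rfloor^{d-1}.
\]
Then $m$ is at least a constant multiple of $k^{d-1}$.

\emph{The boundary condition.} By the choice of $M$, there are sites
$u_1,\dots,u_M$ in $F_k$ such that the translates $u_i+B_L$ are pairwise
disjoint, lie in $\Lambda_n$, and have their bases in $F_k$. We call $u_i+B_L$
the $i$th \emph{cell}, and $u_i$ and $v_i=u_i+e_1$ its \emph{terminals}.

Let $\Gamma$ be the graph obtained from $H$ by replacing each edge with a path
of $\ell$ edges. (Subdivision is used in a similar way, to adjust the effective
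edge parameter, in \cite{BG}.) Number the edges of $\Gamma$ from $1$ to $M$ and
orient them arbitrarily. For each vertex $x$ of $\Gamma$ form the block
\[
  \{u_i:\text{edge $i$ starts at $x$}\}\cup\{v_i:\text{edge $i$ ends at $x$}\}.
\]
Let $\xi$ consist of these blocks, with all other boundary sites as singletons.
It is supported on $F_k$, and its blocks have size at most $D$.

Given $\omega$, let $Y$ be the set of edges $i$ of $\Gamma$ for which
$u_i\lra v_i$ within the $i$th cell. Let $X$ be the set of edges of $H$ whose
entire path lies in $Y$. The cycles of $X$ and $Y$ correspond, so we may define
\[
  \chi=\chi(\omega)=\chi_H(X)=\chi_\Gamma(Y).
\]
Call cell $i$ \emph{bad} if one of its terminals is connected to
$u_i+\partial^+B_L$, and let $N=N(\omega)$ be the number of bad cells.

\begin{lemma} \label{L:tilt}
  There is a function $R$ with $0\le R\le2N$ such that $\pi^\xi(\omega)$ is
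  proportional to $q^{\chi(\omega)+R(\omega)}\pi^0(\omega)$.
\end{lemma}
\begin{proof}
Regard $\xi$ as a partition of the $2M$ terminals. For any partition $\mP$ of
the terminals put
\[
  G(\mP)=|\mP\vee\xi|-|\mP|,
\]
where $|\cdot|$ counts blocks and $\mP\vee\xi$ is the finest common coarsening.
If $\mP_\omega$ is the partition into open clusters of $\omega$, then
$\kappa^\xi(\omega)-\kappa^0(\omega)=G(\mP_\omega)$.

Let $\mP_Y$ consist of the pairs $\{u_i,v_i\}$ with $i\in Y$, the other
terminals being singletons. Then $|\mP_Y|=2M-|Y|$ and
$|\mP_Y\vee\xi|=\kappa_\Gamma(Y)$. Hence
\[
  G(\mP_Y)=\chi_\Gamma(Y)+|V(\Gamma)|-2M.
\]
The partition $\mP_\omega$ is coarser than $\mP_Y$. If a cell is not bad, the
clusters of its terminals stay inside it, so these terminals have the same
blocks in the two partitions. Thus $\mP_\omega$ arises from $\mP_Y$ by at most
$2N$ mergers of two blocks. A merger lowers $|\mP|$ by $1$ and lowers
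$|\mP\vee\xi|$ by $0$ or $1$. So $R=G(\mP_\omega)-G(\mP_Y)$ lies between $0$
and $2N$.
\end{proof}

\emph{Estimates under the free measure.} The base of each cell lies in the
bottom face of $\Lambda_n$, so edges of $E_n$ outside cell $i$ can touch it only
in $u_i+\partial^+B_L$. Under $\pi^0$, the law of cell $i$ given all other edges
therefore lies stochastically between the translates of $\phi^0_L$ and
$\phi^1_L$. By Lemma \ref{L:pair} and \eqref{E:L}, the conditional probability
that $i\in Y$ is between $r_-$ and $r_+$, and the conditional probability that
cell $i$ is bad is at most $\epsilon$.

Revealing the cells one at a time, we see that $Y$ lies stochastically between
Bernoulli percolations on $\Gamma$ with densities $r_-$ and $r_+$. Hence $X$
lies between $P_{\rho_-}$ and $P_{\rho_+}$. Likewise $N$ is dominated by a
Binomial$(M,\epsilon)$ variable. Write $\pi^0[\,\cdot\,]$ for expectation.
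Since $\chi_H$ is increasing, \eqref{E:H} gives
\begin{equation} \label{E:free1}
  \pi^0\bigl[q^\chi\bigr]\ge e^{3bm},\qquad
  \pi^0(\chi\ge\delta m)\le e^{-6bm},
\end{equation}
and the choice of $\epsilon$ gives
\begin{equation} \label{E:free2}
  \pi^0\bigl[q^{2R}\bigr]\le\pi^0\bigl[q^{4N}\bigr]
  \le(1+\epsilon q^4)^M\le e^{2bm}.
\end{equation}

\emph{The bottleneck.} Let $K=\lceil\delta m\rceil$ and
\[
  \mA=\{\chi<K\}=\{\chi<\delta m\}.
\]
For an event $\mathcal{E}$ put
$W(\mathcal{E})=\pi^0[q^{\chi+R}\mathbf{1}_{\mathcal{E}}]$, and let $W$ be the
total mass. By Lemma \ref{L:tilt}, $\pi^\xi(\mathcal{E})=W(\mathcal{E})/W$.

Since $R\ge0$ and $\chi\ge0$, \eqref{E:free1} shows that for large $m$,
\begin{equation} \label{E:Wlower}
  W\ge e^{3bm},\qquad W(\mA)\ge\pi^0(\mA)\ge\frac12.
\end{equation}
On $\mA$ we have $q^\chi\le e^{bm}$, so by \eqref{E:free2} and the
Cauchy--Schwarz inequality,
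\[
  W(\mA)\le e^{bm}\,\pi^0\bigl[q^{2R}\bigr]^{1/2}\le e^{2bm}.
\]
With \eqref{E:Wlower} this gives, for large $m$,
\begin{equation} \label{E:half}
  \pi^\xi(\mA^c)\ge\frac12.
\end{equation}
In the same way, using $q^K\le qe^{bm}$,
\[
  W(\chi=K)\le qe^{bm}\,\pi^0(\chi\ge\delta m)^{1/2}\,
    \pi^0\bigl[q^{2R}\bigr]^{1/2}\le qe^{-bm}.
\]
With \eqref{E:Wlower} this gives
\begin{equation} \label{E:ratio}
  \frac{\pi^\xi(\chi=K)}{\pi^\xi(\mA)}\le2qe^{-bm}.
\end{equation}

Reversing one edge $e\in E_n$ changes $Y$ by at most one element, and changes
nothing unless $e$ is in a cell. It therefore changes $\chi$ by at most $1$. So
if $\omega\notin\mA$ and $\omega^e\in\mA$, then $\chi(\omega)=K$ and $e$ is one
of the at most $d|B_L|M$ edges of the cells. From \eqref{E:indicator},
\eqref{E:half} and \eqref{E:ratio} we conclude that
\[
  \Delta(n,\xi)\le4qd\,|B_L|\,M\,e^{-bm}.
\]
As $M=\ell Dm/2$ and $m$ is of order $k^{d-1}$, Proposition \ref{P:main} is
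proved.

\section{Proof of Theorem \ref{T:main}$(ii)$} \label{S:proof2}
Let $d\ge3$ and $p<p_c$. By Lemma \ref{L:wall}, Proposition \ref{P:main}
applies with $p_0=p$. The free boundary condition is realizable, so it remains
to realize the boundary condition $\xi$ built in Section \ref{S:proof1}. We
connect each block at its own depth below the box.

Write the blocks of terminals as $T_j\times\{0\}$, $j=1,\dots,|V(\Gamma)|$,
with $T_j\subset\Z^{d-1}$, and let
\[
  U=\Z^{d-1}\setminus\bigcup_jT_j.
\]
The complement of $U$ consists of pairs $\{y,y+e_1\}$, and distinct pairs are at
$\ell^\infty$-distance at least $2L\ge4$. Since $d-1\ge2$, any lattice path can
be diverted around each pair, so $U$ is connected. Also $y+e_2\in U$ for every
$y\in\bigcup_jT_j$.

For each $j$, declare open all nearest-neighbor edges with both endpoints in
$U\times\{-j\}$. For each $y\in T_j$, declare open the vertical edges from
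$(y,0)$ down to $(y,-j)$, and the edge from $(y,-j)$ to $(y+e_2,-j)$. Declare all
other edges outside $E_n$ closed. The open edges associated with $j$ form a
connected graph with vertex set
\[
  \bigl(U\times\{-j\}\bigr)\cup\bigl(T_j\times\{-j,\dots,0\}\bigr).
\]
These vertex sets are pairwise disjoint, and the $j$th meets $\Lambda_n$ exactly
in $T_j\times\{0\}$. The configuration therefore induces $\xi$ on
$\partial\Lambda_n$, which proves Theorem \ref{T:main}(ii).

\section{Proof of Proposition \ref{P:lower}} \label{S:lower}
The first bound uses the canonical paths of Jerrum and Sinclair \cite{JS}; for
the planar random-cluster model compare \cite{GL}. List the edges of $E_n$ as
$\mathsf{e}_1,\mathsf{e}_2,\dots$ in increasing order of the smaller of the last
coordinates of their endpoints. Let $S_j$ consist of $\partial\Lambda_n$ and the
sites which touch both an edge of index at most $j$ and an edge of index greater
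than $j$. Sites of the second kind lie in two consecutive layers, so
\[
  |S_j|\le s=(2d+2)(n+1)^{d-1}.
\]
Given $\omega$ and $\omega'$, let $\zeta_j$ agree with $\omega'$ on the first $j$
edges and with $\omega$ on the rest, and let $\zeta'_j$ be the opposite hybrid.
Whether a given set of sites disjoint from $S_j$ is a cluster is decided by the
edges on only one side of $j$. So the total number of clusters avoiding $S_j$ is
the same for the pairs $(\omega,\omega')$ and $(\zeta_j,\zeta'_j)$. Each
configuration has at most $s$ other clusters, and hence
\[
  \pi^\xi(\omega)\pi^\xi(\omega')\le q^{2s}\,\pi^\xi(\zeta_j)\pi^\xi(\zeta'_j).
\]
The map $(\omega,\omega')\mapsto(\zeta_j,\zeta'_j)$ is a bijection, and
$c(e,\omega)\ge\min(\hat p,1-p)$. By the Cauchy--Schwarz inequality,
\begin{align*}
  \var_{\pi^\xi}(f)
  &\le\frac{|E_n|}2\sum_j\sum_{\omega,\omega'}\pi^\xi(\omega)\pi^\xi(\omega')
    \bigl(f(\zeta_j)-f(\zeta_{j-1})\bigr)^2\\
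  &\le\frac{|E_n|\,q^{2s}}{\min(\hat p,1-p)}\,\mD(f).
\end{align*}
This is the first bound.

For the second, let $\nu^\xi=Z^\xi\pi^\xi$ be the unnormalized weights. Then
\begin{align*}
  Z^\xi\var_{\pi^\xi}(f)&=\min_{t\in\mathbb{R}}\sum_\omega
    \nu^\xi(\omega)\bigl(f(\omega)-t\bigr)^2,\\
  Z^\xi\mD(f)&=\sum_e\min_{h}\sum_\omega
    \nu^\xi(\omega)\bigl(f(\omega)-h(\omega)\bigr)^2,
\end{align*}
where $h$ ranges over functions not depending on $\omega_e$. Both right sides
are increasing and homogeneous of degree one in the weights. If $\xi$ is
supported on $F_k$, then $q^{-|F_k|}\nu^0\le\nu^\xi\le\nu^0$, and so
$\Delta(n,\xi)\ge q^{-|F_k|}\Delta(n,0)$.

\end{document}
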